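\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\Ec}{\mathbb E^{\mathrm{cusp}}}
\newcommand{\En}{\mathbb E^{\mathrm{new}}}
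\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\bv}{\mathbf v}
\newcommand{\bn}{\mathbf n}

\title[Non-vanishing of two thirds of the central $\mathrm{GL}_3$ $L$-values]
{Non-vanishing of two thirds of the central $\mathrm{GL}_3$ $L$-values in the level aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a proportion at least $2/3-\eps$ of the spherical cuspidal $\mathrm{GL}_3$ newforms of large prime level $p$ in a fixed spectral window have non-zero central standard $L$-value. The forms may be counted with or without harmonic weights. The previous bound, due to H.~Wang and S.~Wang, was $1/2-\eps$ with harmonic weights. We extend the admissible mollifier length from $p^{1/2}$ to $p$, and we show that $L(1,\pi,\mathrm{Ad})$ is approximated in mean by fixed Hecke polynomials.
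\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In a family of $L$-functions with unitary symmetry, almost all central values are expected to be non-zero. Unconditional proportions come from the mollifier method and are governed by the length of the mollifier. For Dirichlet $L$-functions the method gives $1/3$ \cite{IS}, and $5/13$ for prime moduli \cite{KMN}; the latter result uses the two-piece mollifier of Michel and VanderKam \cite{MV}.

The Petersson and Kuznetsov formulas count an automorphic form with the harmonic weight $L(1,\pi,\Ad)^{-1}$. On $\GL_2$, Kowalski and Michel \cite{KM} removed this weight from mollified moments by means of the symmetric square lift. On $\GL_3$ the adjoint lift is not known to be automorphic. Buttcane and Zhou \cite{BZ} removed the weight from averages of Hecke eigenvalues at level one, and Huang--Liu--Xu \cite{HLX} obtained a positive harmonic proportion of non-vanishing in that setting.

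In the level aspect, Tsuzuki \cite{Ts} proved non-vanishing results for forms of large level. Using the Kuznetsov formula of Blomer--Buttcane--Maga \cite{BBM} and Blomer--Comtat \cite{BC}, H.~Wang and S.~Wang \cite{WW} recently obtained the harmonic proportion $1/2-\eps$ at prime level. They note that their argument does not keep this proportion when the weight is removed. We raise the proportion to $2/3-\eps$ and remove the weight without loss.

\subsection{The family and the non-vanishing theorem}
Let $p$ be a large prime and let $\Gamma=\Gamma_0(p)\subset\SL_3(\Z)$ be defined by $\gamma_{31}\equiv\gamma_{32}\equiv0\pmod p$. Its index is $P=p^2+p+1$. Let $\mathcal B(p)$ be the set of cuspidal representations of $\GL_3$ over $\Q$ with conductor $p$, trivial central character and spherical archimedean component. Their spectral parameters $\mu_\pi$ lie in the set $\mathfrak U$ of Weyl orbits of $\mu\in\mathbb C^3$ with
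\[
\mu_1+\mu_2+\mu_3=0,\qquad\{\overline\mu_j\}=\{-\mu_j\},\qquad|\Re\mu_j|\le5/14 .
\]
For a function $g$ on $\mathfrak U$ put $\cH_g=\int_{\Re\mu=0}g(\mu)\operatorname{spec}(\mu)\,\dd\mu$, with the Plancherel measure normalized as in \cite[\S\,3.2]{WW}. Throughout, $g$ denotes a fixed non-negative function in $C_c(\mathfrak U)$ with $\cH_g>0$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ and all sufficiently large primes $p$,
\begin{equation}\label{eq:natural}
\sum_{\substack{\pi\in\mathcal B(p)\\L(1/2,\pi)\ne0}}g(\mu_\pi)\ \ge\ \Big(\frac23-\eps\Big)\sum_{\pi\in\mathcal B(p)}g(\mu_\pi)
\end{equation}
and
\begin{equation}\label{eq:harmonic}
\sum_{\substack{\pi\in\mathcal B(p)\\L(1/2,\pi)\ne0}}\frac{g(\mu_\pi)}{L(1,\pi,\Ad)}\ \ge\ \Big(\frac23-\eps\Big)\sum_{\pi\in\mathcal B(p)}\frac{g(\mu_\pi)}{L(1,\pi,\Ad)}.
\end{equation}
The inequality \eqref{eq:harmonic} also holds for the test function of \cite[Theorem~1.1]{WW}.
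\end{theorem}

\begin{remark}
The expected proportion is $1$, and we do not prove this. A two-piece mollifier of length $p^\eta$ gives $2\eta/(1+2\eta)$, and our estimates for the second and the mixed moment both stop at $\eta=1$. Theorem~\ref{thm:adjoint} below does not depend on the mollifier.
\end{remark}

\subsection{Mollified moments and adjoint values}
With the constant $c_{\rm cusp}$ of \cite[\S\,3.3]{WW}, write
\[
\Ec[X]=\frac{c_{\rm cusp}}{p^2}\sum_{\pi\in\mathcal B(p)}\frac{X(\pi)}{L(1,\pi,\Ad)} .
\]
A \emph{Hecke polynomial} $\xi$ is a fixed finite linear combination of the coefficients $A_\pi(m,n)$. We write $\langle\xi\rangle$ for its coefficient of $A_\pi(1,1)$. This is the mean of $\xi$ when the Satake parameters are independent and Haar distributed in $\mathrm{SU}(3)$.

We use the mollifier of \cite{WW}. For a fixed square-free $Q$ and $L=p^\eta$, it is
\[
M_\pi=\prod_{q\mid Q}L_q(\tfrac12,\pi)^{-1}\sum_{\ell\le L}\frac{x_\ell A_\pi(1,\ell)}{\sqrt\ell},\qquad
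x_\ell=\mathbf 1_{(\ell,Q)=1}\,\mu(\ell)\frac{\log(L/\ell)}{\log L}\prod_{q\mid\ell}\frac q{q+1}.
\]
Put $Z=L(1/2,\pi)M_\pi$. The three moments below were evaluated for $\eta<1/2$ in \cite[Theorems~1.2 and~1.3]{WW}.

\begin{theorem}\label{thm:moments}
Let $0<\eta<1$, and let $\xi$ be a Hecke polynomial involving only primes dividing $Q$. As $p\to\infty$, we have $\Ec[g\xi]\to\langle\xi\rangle\cH_g$ and
\begin{align*}
\Ec[g\xi Z]&\to\langle\xi\rangle\cH_g,\\
\Ec[g\xi|Z|^2]&\to\langle\xi\rangle\cH_g\,(1+\eta^{-1})\prod_{q\nmid Q}(1-q^{-2})^{-1},\\
\Ec[g\xi Z^2]&\to\langle\xi\rangle\cH_g\,c_Q,\qquad
c_Q=\prod_{q\nmid Q}\Big(1-\frac2{\sqrt q(q+1)^2}+\frac1{q(q+1)^2}\Big)\le1 .
\end{align*}
\end{theorem}

The twist $\xi$ lets us pass to the unweighted count through the next theorem.

\begin{theorem}\label{thm:adjoint}
For every $\eps>0$ there is a non-negative Hecke polynomial $\xi$ such that
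\[
\limsup_{p\to\infty}\Ec\big[g\,|L(1,\pi,\Ad)-\xi|\big]\le\eps .
\]
Moreover $\Ec[gL(1,\pi,\Ad)]\to\zeta(2)\zeta(3)\cH_g$.
\end{theorem}

\subsection{Outline of the proof}
Three difficulties arise beyond \cite{WW}.

First, when $ab>p$, the main term of the second moment twisted by $A_\pi(a,b)$ no longer comes from the diagonal. We write the moment as an inner product of Poincar\'e series. For $a,b<p^{1-\delta}$ only two parabolic subgroups contribute, and their contributions depend on $p$ through a change of scale. We can therefore compare level $p$ with a much larger level, where the diagonal suffices. One step uses the exchange of unipotent subgroups familiar from the functional equation on $\GL_3$ \cite{JPSS}.

Second, the dual sum in the mixed moment is a bilinear form in Fourier coefficients with indices up to $p^2$. At this length the Eisenstein spectrum obstructs an optimal large sieve, as it does at level one \cite{BB}. We prove a bilinear estimate in which the loss is measured by the mass of one sequence on major arcs. The functional equation lets us remove that mass.

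Third, $L(1,\pi,\Ad)$ is essentially the mean of $|A_\pi(1,n)|^2$ over $n\asymp N$ when $N>p^2$. The Kuznetsov formula gives the variance of this mean for $N<p^{3/2}$. A quantum ergodicity estimate shows that the mean already detects $L(1,\pi,\Ad)$ for $N>p^{3/2}$. The Tur\'an--Kubilius inequality joins the two ranges. The idea of proving quantum ergodicity from the Hilbert--Schmidt norm of an averaged observable is taken from \cite{BLL,LS,BM}. Here the observable lives on a set of relative volume about $p^{-1/2}$.

\subsection{Plan of this paper}
\S\,\ref{sec:prelim} describes the spectrum and the approximate functional equations. \S\,\ref{sec:kuz} states the Kuznetsov formula and proves the bilinear estimate. \S\S\,\ref{sec:twisted} and \ref{sec:mollified} treat the twisted and the mollified moments. \S\,\ref{sec:removal} proves Theorem~\ref{thm:adjoint}, and \S\,\ref{sec:proof} proves Theorem~\ref{thm:main}.

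\subsection{Notation}
The letter $\eps$ denotes an arbitrarily small positive number and $C$ a constant; both may change from line to line. The number $\delta>0$ is fixed. A quantity is \emph{negligible} if it is $O(p^{-A})$ with a fixed $A$ as large as we need. We write $e(x)=e^{2\pi ix}$, $x_+=\max(x,0)$, $\dd^\times x=\dd x/x$ and $\|\mu\|_*=1+\|\mu\|$. We usually omit $\pi$ from the notation and put $\lambda(n)=A(1,n)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The spectrum of level $p$}\label{ss:spectrum}
We divide the spectral side of the Kuznetsov formula \cite[Theorem~3.1]{WW} by $P$ and regard it as integration $\E$ against a positive measure. Each point of the spectrum has a parameter $\mu\in\mathfrak U$, Hecke eigenvalues $A(m,n)$ and Fourier coefficients $B(m,n)$. The following description is from \cite{BC} and \cite[\S\S\,2.1, 3.3]{WW}.

The \emph{new spectrum} consists of $\mathcal B(p)$ and of the maximal Eisenstein series induced from newforms of level $p$ on $\GL_2$. We write $\En$ for its contribution; that of $\mathcal B(p)$ alone is $\Ec$. Here $B=A$. The non-zero parameters at $p$ are $p^{-1/2-\rho}$ and $p^{2\rho}$ with $\rho\in i\R$, and the root number is $\epsilon_\pi=-p^{-\rho}$. With $\gamma_\mu(s)=\prod_j\Gamma_\R(s-\mu_j)$, we therefore have
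\begin{equation}\label{eq:fe}
L(\tfrac12+u)=\epsilon_\pi p^{-u}\frac{\gamma_{-\mu}(\frac12-u)}{\gamma_\mu(\frac12+u)}\,\overline{L(\tfrac12-\bar u)},
\qquad\epsilon_\pi^2=\overline{\lambda(p)}+O(p^{-1/2}).
\end{equation}

The \emph{old spectrum} has three vectors for each generic constituent of level one. Its measure is $P^{-1}$ times a fixed measure of polynomial growth. Here $B(m,n)$ is a linear combination, with bounded coefficients independent of $m,n$, of
\begin{equation}\label{eq:old}
A(m,n),\qquad\sqrt p\,\big(A(m/p,pn)+A(m,n/p)\big),\qquad pA(m/p,n).
\end{equation}

The set $\|\mu\|_*\le T$ has measure $O(T^C)$, and its part outside $\mathcal B(p)$ has measure
\begin{equation}\label{eq:mass}
O(p^{-1+\eps}T^C);
\end{equation}
see \cite[Lemma~4.7 and \S\,6.1]{WW}. We use $A(m,n)\ll(mn)^{5/14+\eps}$ and the Rankin--Selberg bound
\begin{equation}\label{eq:RS}
\sum_{m^2n\le x}\big(|A(m,n)|^2+|B(m,n)|^2\big)\ll x(px)^\eps\|\mu\|_*^C ,
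\end{equation}
which follows from \cite[Theorem~2]{Li} and \eqref{eq:old}. For $p\nmid ab$, the Hecke relations give
\begin{equation}\label{eq:hecke}
A(a,b)B(1,n)=\sum_{\substack{d_0d_1d_2=n\\d_1\mid a,\ d_2\mid b}}B\Big(\frac{ad_2}{d_1},\frac{bd_0}{d_2}\Big),\qquad
A(a,b)=\sum_{d\mid(a,b)}\mu(d)\overline{\lambda(a/d)}\lambda(b/d).
\end{equation}
On the new spectrum we have, for all $m,n$,
\begin{equation}\label{eq:pieri}
\lambda(m)\lambda(n)=\sum_{s\mid(m,n)}A(s,mn/s^2).
\end{equation}
In general $A(m,n)A(m',n')$ is a sum of $O(\tau(mnm'n')^C)$ terms $A(u,v)$, where $u^2vd^3=m^2nm'^2n'$ for some integer $d$.

\subsection{Approximate functional equations}
Fix a large integer $J$. As in \cite[\S\,2.3]{WW}, put
\[
P_J(u,\mu)=\prod_{j=1}^3\prod_{l=0}^J\prod_\pm\big((\tfrac12+2l\pm\mu_j)^2-u^2\big),\qquad\varkappa=P_J(0,\mu).
\]
On $\mathfrak U$ this polynomial in $u$ has real coefficients, and $\varkappa>0$. The function $P_J(u,\mu)L(1/2+u)$ is entire, also for Eisenstein series.

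Fix a real $w\in C_c^\infty(1,2)$ whose Mellin transform satisfies $\widetilde w(0)=1$. Let $w_\mu$ have Mellin transform $P_J(u,\mu)\widetilde w(u)$. It is a combination of fixed functions in $C_c^\infty(1,2)$ whose coefficients are symmetric polynomials in $\mu$. Define
\[
\cA(N)=\sum_{n\ge1}\frac{B(1,n)}{\sqrt n}\,w_\mu(n/N).
\]
This vanishes for $N\le1/2$. On the new spectrum, Mellin inversion, \eqref{eq:fe} and \eqref{eq:RS} give, for every fixed $A\ge1$,
\begin{equation}\label{eq:pieces}
\varkappa L(\tfrac12)=\int_0^\infty\cA(N)\,\dd^\times N,\qquad
\cA(N)\ll\|\mu\|_*^C\min\big\{N^{1/2}(pN)^\eps,(p/N)^A\big\}.
\end{equation}
On the old spectrum, \eqref{eq:old} expresses $\cA(N)$ through two level one sums of lengths $N$ and $N/p$. The level one functional equation gives $\cA(N)\ll\|\mu\|_*^C$ there.

\begin{proposition}\label{prop:afe}
Let $K>0$ and $\omega=\gamma_\mu(1/2)/\gamma_{-\mu}(1/2)$. On the new spectrum,
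\begin{equation}\label{eq:afe}
\varkappa^2\omega^2L(\tfrac12)^2=\sum_{m,n\ge1}\frac{\lambda(m)\lambda(n)}{\sqrt{mn}}\mathcal V_\mu\Big(\frac{mnK}{p^2}\Big)
+\epsilon_\pi^2\iint_{MN\le K}\overline{\cA(M)\cA(N)}\,\dd^\times M\,\dd^\times N,
\end{equation}
where
\[
\mathcal V_\mu(y)=\frac1{2\pi i}\int_{(1)}\Big(P_J(u,\mu)\widetilde w(-u)\frac{\gamma_\mu(\frac12+u)}{\gamma_{-\mu}(\frac12-u)}\Big)^2y^{-u}\frac{\dd u}u .
\]
\end{proposition}

\begin{proof}
Without the conjugation, the double integral equals
\[
\frac1{2\pi i}\int_{(1)}\big(P_J(u,\mu)\widetilde w(u)L(\tfrac12+u)\big)^2K^u\frac{\dd u}u .
\]
Shift to $\Re u=-1$ and apply \eqref{eq:fe}. Then conjugate, multiply by $\epsilon_\pi^2$ and use $\epsilon_\pi\overline{L(1/2)}=\omega L(1/2)$.
\end{proof}

\section{The $\mathrm{GL}_3$ Kuznetsov formula at prime level}\label{sec:kuz}

\subsection{The formula and its kernels}
Let $\widetilde{\cH}(a_0)$ be the class of Weyl invariant functions that are holomorphic and rapidly decreasing in $|\Re\mu_j|\le a_0$ and vanish where $\mu_i-\mu_j$ is an odd integer of modulus at most $a_0$. We take $a_0$ large and $J\ge a_0+4$. For $h\in\widetilde{\cH}(a_0)$, the Kuznetsov formula (\cite[Lemma~16]{BC}, \cite[Theorem~3.1]{WW}) reads
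\begin{equation}\label{eq:kuz}
\E\big[h\,\overline{B(m_1,m_2)}B(n_1,n_2)\big]=\delta_{m_1=n_1}\delta_{m_2=n_2}\cH_h+S_4+S_5+S_6 .
\end{equation}
Trivial bounds for the short Kloosterman sums give
\[
|S_4|\le\sum_\pm\sum_{\substack{pD_2\mid D_1\\m_2D_1=n_1D_2^2}}\Big|\Phi_4\Big(\frac{\pm m_1m_2n_2}{D_1D_2}\Big)\Big|,\qquad
|S_5|\le\sum_\pm\sum_{\substack{p\mid D_1\mid D_2\\m_1D_2=n_2D_1^2}}\Big|\Phi_5\Big(\frac{\pm n_1m_1m_2}{D_1D_2}\Big)\Big|.
\]
In the long term we insert the decomposition of K{\i}ral and Nakasuji \cite[Theorem~5.10]{KN}, in the notation of \cite[\S\,2.3]{BL}. The moduli are $D_i=fe_i$, and the level condition becomes $p\mid f$ \cite[\S\,1.1]{KN}. Thus
\begin{equation}\label{eq:S6}
S_6=\sum_{\epsilon_1,\epsilon_2=\pm1}\sum_{p\mid f}\sum_{e_1,e_2\ge1}\sum_\alpha
\frac{S(\epsilon_2n_2,c_1;e_1)S(m_2,c_2;e_2)}{fe_1e_2}\,
\Phi_6\Big(\frac{-\epsilon_2m_1n_2e_2}{fe_1^2},\frac{-\epsilon_1m_2n_1e_1}{fe_2^2}\Big).
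\end{equation}
Here $\alpha$ runs over the units modulo $f$ for which
\[
c_1=(m_1e_2+\epsilon_1n_1e_1\alpha)/f,\qquad c_2=(m_1e_2\overline\alpha+\epsilon_1n_1e_1)/f
\]
are integers. For $a_0$ large in terms of $A,j_1,j_2$, the kernels satisfy
\begin{gather}
\Phi_4(y),\Phi_5(y)\ll|y|^A,\qquad
\Phi_6(y_1,y_2)\ll\min(|y_1^2y_2|,|y_1y_2^2|)^A(1+|y_1|+|y_2|)^\eps,\label{eq:small}\\
y_1^{j_1}y_2^{j_2}\partial_1^{j_1}\partial_2^{j_2}\Phi_6\ll
\big(1+|y_1|^{\frac12}+|y_1^2y_2|^{\frac16}\big)^{j_1}\big(1+|y_2|^{\frac12}+|y_1y_2^2|^{\frac16}\big)^{j_2},\label{eq:deriv}\\
\Phi_6(y_1,y_2)\ll(2+|\log|y_1||+|\log|y_2||)^3(1+|y_1|)^{-1/4}(1+|y_2|)^{-1/4}.\label{eq:decay}
\end{gather}
These are \cite[Lemmas~2.4--2.6]{BL}; see also \cite[Lemma~3.2]{WW}. The constants in \eqref{eq:small} are bounded by finitely many seminorms of $h$ \cite[\S\,3.7]{WW}.

\begin{lemma}\label{lem:orth}
If $u^2v\le p^{3-\delta}$, then $\E[h\overline{B(1,1)}B(u,v)]-\delta_{u=v=1}\cH_h$ is negligible.
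\end{lemma}

\begin{proof}
In $S_4$ and $S_5$ the argument has modulus at most $u^2v/D^3$, with $D=uD_2$ and $D=D_1$ respectively. In both cases $p\mid D$. In $S_6$ we have $|y_1y_2^2|=u^2v/D_2^3$ and $|y_1^2y_2|=uv^2/D_1^3$ with $p\mid D_2$. Now apply \eqref{eq:small}.
\end{proof}

\subsection{Poincar\'e series}\label{ss:poincare}
Let $\HH=\GL_3^+(\R)/\R_{>0}\SO_3$, with Iwasawa coordinates
\[
z=\begin{pmatrix}1&x_2&x_3\\&1&x_1\\&&1\end{pmatrix}\diag(y_1y_2,y_1,1).
\]
The invariant measure $\dd z$ is a multiple of $\dd x\,\dd y/(y_1y_2)^3$. We normalize it so that $X_1=\SL_3(\Z)\backslash\HH$ has volume one. Lengths and covolumes in the row lattice $\Z^3z$ are computed with $\det z=1$. In particular the last row of $z$ has length $(y_1^2y_2)^{-1/3}$. Let $n_{ij}(t)=1+tE_{ij}$, let $U$ be the group generated by $n_{13}$ and $n_{23}$, and let $\Gamma_\infty$ be the group of integral upper unipotent matrices.

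For $F\in C_c^\infty(\R_{>0}^2)$ put
\[
\cP_{m,n}(z;F)=\frac1{mn}\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}e(mx_1+nx_2)F(my_1,ny_2)\Big|_{\gamma z}.
\]
At each point $O((mn)^C)$ terms are non-zero. In these terms the last row of $\gamma z$ has length $\asymp(m^2n)^{1/3}$. The spectral expansion underlying the Kuznetsov formula (see the proof of \cite[Theorem~6]{BBM}) is
\begin{equation}\label{eq:inner}
\langle\cP_{m_1,m_2}(\cdot;F),\cP_{n_1,n_2}(\cdot;F')\rangle=\E\big[h_{F,F'}\overline{B(m_1,m_2)}B(n_1,n_2)\big].
\end{equation}
Here $h_{F,F'}(\mu)=c\langle F,W_\mu\rangle\langle W_\mu,F'\rangle\prod_{i<j}\cos\frac\pi2(\mu_i-\mu_j)$ on $\mathfrak U$, where $W_\mu$ is the completed Whittaker function and $c>0$ is absolute.

Let $\mathscr H$ be the span of these functions. It is stable under conjugation. Applying invariant differential operators and convolutions to $e(x_1+x_2)F$ shows that $\mathscr H$ is stable under multiplication by symmetric polynomials, and by spherical transforms $\widehat k$ of bi-invariant $k\in C_c^\infty$. Its elements extend to entire functions of polynomial growth in tubes, hence of rapid decay, so $\mathscr H\subset\widetilde{\cH}(a_0)$. The functions $h_{F,F}$ are non-negative on $\mathfrak U$ and have no common zero \cite[Lemma~1]{BBM}. Consequently $g$, and $|h|\,\|\mu\|_*^C$ for $h\in\mathscr H$, are majorized by elements of $\mathscr H$.

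\begin{remark}\label{rem:density}
The functions $\widehat k$ are dense in $C_0(\mathfrak U)$ by the Stone--Weierstrass theorem. Let $\varrho$ be a continuous function on $\mathfrak U$ without zeros. Suppose that $\En[h\varrho X]\to c\,\cH_{h\varrho}$ and $\En[|h\varrho X|]\ll1$ for all $h\in\mathscr H$. Then $\En[gX]\to c\,\cH_g$. Indeed, we can choose $h$ positive on the support of $g$ and approximate $g/(h\varrho)$ uniformly by $\widehat k$.
\end{remark}

\begin{remark}\label{rem:diagonal}
Unfold \eqref{eq:inner}, possibly after inserting a Hecke operator, into a sum over matrices $\gamma$. The terms with $\gamma_{31}=\gamma_{32}=0$ do not depend on $p$. When the indices are fixed and $p$ is large, they are the only terms. Letting $p\to\infty$ in \eqref{eq:kuz} shows that they give exactly the diagonal term.
\end{remark}

\subsection{A bilinear estimate}
For $E\ge1$ and $V>0$, let $\mathfrak M(E)$ be the set of $x\in\R/\Z$ such that $qx$ is within $E/V$ of an integer for some integer $1\le q\le E$.

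\begin{proposition}\label{prop:bilinear}
Let $h\in\mathscr H$ and $s^2V,\,r^2V'\le X\le p^{2-\delta}$. Let $\beta$ and $\alpha$ be sequences supported on $[V,4V]$ and $[V',4V']$. Suppose that
\begin{equation}\label{eq:major}
\int_{\mathfrak M(E)}\Big|\sum_v\beta(v)e(vx)\Big|^2\dd x\ll p^\eps\frac{E^2}V\qquad\text{for all }E\ge1 .
\end{equation}
Then
\[
\sum_{v,v'}\overline{\beta(v)}\alpha(v')\Big(\E\big[h\overline{B(s,v)}B(r,v')\big]-\delta_{r=s}\delta_{v=v'}\cH_h\Big)\ll p^{-1+\eps}X^{1/2}\|\alpha\|_2 .
\]
\end{proposition}

\begin{proof}
We may take $h=h_{F,F'}$ and replace $\beta,\alpha$ by their conjugates. Let $\Gamma_P=U(\Z)\rtimes\SL_2(\Z)$ be the stabilizer of $(0,0,1)$, and put
\[
\Theta(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_P}\sum_v\frac{\beta(v)}{sv}e(sx_1+vx_2)F(sy_1,vy_2)\Big|_{\gamma z}.
\]
Define $\Theta'$ in the same way from $r,\alpha,F'$. The cosets $\Gamma_P\gamma\subset\Gamma$ correspond to primitive rows $\bv\equiv(0,0,*)\pmod p$, and we write $\Theta(\bv,z)=\Theta(\gamma z)$. By \eqref{eq:inner} and Remark~\ref{rem:diagonal}, it suffices to bound
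\begin{equation}\label{eq:pairs}
\int_{\Gamma\backslash\HH}\sum_{\bv'\ne\pm\bv}|\Theta(\bv,z)\Theta'(\bv',z)|\,\dd z .
\end{equation}
In a non-zero term, $\bv z$ and $\bv'z$ have lengths $\asymp\rho=(s^2V)^{1/3}$ and $\asymp\rho'=(r^2V')^{1/3}$. Let $W$ be the primitive plane sublattice of $\Z^3z$ containing them. Since $p\mid\bv\wedge\bv'$, its covolume is $\ll\rho\rho'/p$. We restrict this covolume to a dyadic range $\asymp\Delta$.

\emph{Multiplicities.} Fix $z$ and $\bv$. The plane $W$ determines a primitive vector in the quotient lattice $\Z^3z/\Z\bv z$. Its squared length, divided by the covolume of that lattice, is
\begin{equation}\label{eq:cusp}
\asymp\Delta^2/\rho\ll X/p^2\le p^{-\delta}.
\end{equation}
Such a vector is unique up to sign, so $W$ is unique. The vector $\bv'z$ is primitive in a fixed sublattice of $W$ of index $p$. It therefore has $O(1+\rho'^2/(p\Delta))$ possible values. The same argument applies with $\bv$ and $\bv'$ exchanged. By Cauchy--Schwarz and unfolding, the range contributes
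\begin{equation}\label{eq:cauchy}
\ll\Big(1+\frac{\rho'^2}{p\Delta}\Big)^{1/2}\Big(1+\frac{\rho^2}{p\Delta}\Big)^{1/2}\|\Theta\mathbf 1_\Delta\|\,\|\Theta'\|.
\end{equation}
The norms are those of $L^2(\Gamma_P\backslash\HH)$, and $\mathbf 1_\Delta$ indicates that the quotient lattice has a vector as in \eqref{eq:cusp}.

\emph{Norms.} The terms $\gamma$ in $\Theta$ transform under distinct characters of $U(\Z)\backslash U(\R)$, and $\mathbf 1_\Delta$ is invariant under $U(\R)$. Parseval's identity and unfolding give
\[
\|\Theta\mathbf 1_\Delta\|^2\ll\iint\int_0^1\Big|\sum_v\frac{\beta(v)}{sv}F(sy_1,vy_2)e(vx_2)\Big|^2\mathbf 1_\Delta\,\dd x_2\,\frac{\dd y_1\dd y_2}{(y_1y_2)^3}.
\]
Here $y_1\asymp1/s$ and $y_2\asymp1/V$. The indicator requires $|q(x_2+iy_2)+q'|^2/y_2\ll\Delta^2/\rho$ for some coprime $q,q'$, and \eqref{eq:cusp} forces $q\ne0$. Hence $x_2\in\mathfrak M(E)$ with $1\le E\asymp\Delta(V/\rho)^{1/2}$. In particular only $O(\log p)$ ranges occur.

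We separate the smooth weight in $v$ by Fourier inversion. This shifts $x_2$ by $t/V$, with a rapidly decreasing weight in $t$, and replaces $E$ by $E(1+|t|)$. So \eqref{eq:major} gives $\|\Theta\mathbf 1_\Delta\|^2\ll p^\eps\Delta^2/\rho$. Without the indicator, the same computation gives $\|\Theta'\|\ll\|\alpha\|_2$. As $\Delta\ll\rho\rho'/p$, the square of \eqref{eq:cauchy} is
\[
\ll\frac{p^\eps}\rho\Big(\Delta+\frac{\rho'^2}p\Big)\Big(\Delta+\frac{\rho^2}p\Big)\|\alpha\|_2^2
\ll p^\eps\frac{\rho'(\rho+\rho')^2}{p^2}\|\alpha\|_2^2\ll p^{-2+\eps}X\|\alpha\|_2^2 .\qedhere
\]
\end{proof}

The set $\mathfrak M(E)$ has measure at most $2E^2/V$. We may therefore take $\alpha=\beta$ supported at one point, which gives
\begin{equation}\label{eq:meansquare}
\Ec\big[g|A(m,n)|^2\big]\ll1\qquad(m^2n\le p^{2-\delta}).
\end{equation}

\section{The harmonic twisted second moment}\label{sec:twisted}

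The following result extends \cite[Theorem~4.9]{WW} from $ab<p^{1-\delta}$ to $\max(a,b)\le p^{1-\delta}$.

\begin{theorem}\label{thm:twisted}
Let $h\in\mathscr H$. There is a constant $c_h$ such that, for $a,b\le p^{1-\delta}$,
\[
\mathcal N(p):=\En\big[h\varkappa^2\overline{A(a,b)}|L(\tfrac12)|^2\big]
=\frac1{\sqrt{ab}}\Big(\cH_{h\varkappa^2}\log\frac p{ab}+c_h\Big)+O(p^{-1}).
\]
\end{theorem}

For $p^{-30}\le M,N\le p^{30}$ we study
\[
I_p(M,N)=\E\big[h\,\overline{A(a,b)\cA(M)}\,\cA(N)\big].
\]
By \eqref{eq:hecke}, its diagonal term is
\[
\mathcal D(M,N)=\frac1{\sqrt{ab}}\int_{\Re\mu=0}h(\mu)\sum_{r\ge1}\frac{w_\mu(ra/M)w_\mu(rb/N)}r\operatorname{spec}(\mu)\,\dd\mu .
\]
In the proofs of the next two lemmas we may assume, by linearity, that $h=h_{F,F'}$ and that the two factors $w_\mu$ are fixed real functions $w_1,w_2\in C_c^\infty(1,2)$. Poisson summation gives
\[
\Phi_M(z):=\sum_m\frac{w_1(m/M)}{\sqrt m}\cP_{1,m}(z;F)=\sum_{\gamma\in U(\Z)\backslash\Gamma}\varphi_M(\gamma z),
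\]
where
\[
\varphi_M(z)=M^{-1/2}e(x_1)\Psi(Mx_2,y_1,My_2),\qquad
\Psi(x,y_1,y_2)=\int w_1(t)t^{-3/2}e(tx)F(y_1,ty_2)\,\dd t .
\]
The function $\Psi$ decays rapidly in $x$ and is supported on $y_1,y_2\asymp1$. Define $\Phi'_N$ and $\varphi'_N$ from $w_2,F'$ in the same way, and put $a_N=\diag(1/N,1,1)$.

\subsection{Unbalanced lengths}

\begin{lemma}\label{lem:unbalanced}
If $bM/(aN)\notin[p^{-\delta},p^\delta]$, then $I_p(M,N)$ is negligible.
\end{lemma}

\begin{proof}
By conjugation we may assume $bM\le p^{-\delta}aN$. By \eqref{eq:hecke}, $A(a,b)\cA(M)$ is a combination of coefficients $B(u,v)$ with $u^2v\le2a^2bM$ and $v/u\le2bM/a$. For these,
\begin{equation}\label{eq:rho}
\rho:=(u^2v/N)^{1/3}\ll p^{-\delta/3}\min(p,u).
\end{equation}
We show that $\langle\cP_{u,v},\Phi_N'\rangle$ is negligible. After unfolding $\Phi_N'$, it suffices to prove this for
\[
\mathcal I=\int_0^1\!\!\int_0^1\cP_{u,v}\big(n_{23}(r)n_{13}(t)a_Nz_0\big)e(-r)\,\dd r\,\dd t,\qquad z_0^{\pm1}\ll p^\eps .
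\]
The length of the last row shows that a contributing $\gamma$ has $\gamma_{32}\ll p^\eps\rho$. Hence $\gamma_{32}=0$ by \eqref{eq:rho}. Let $\cP^0$ be the part of the series with $\gamma_{32}=0$. It is left invariant under $n_{21}(\Z)$, $n_{13}(\Z)$ and $n_{23}(\Z)$.

Expand
\[
\int_0^1\cP^0\big(n_{23}(r)n_{21}(s)n_{13}(t)a_Nz_0\big)e(-r)\,\dd r=\sum_{j\in\Z}f_j(t)e(js).
\]
The relation $n_{21}(s)n_{13}(t)=n_{23}(st)n_{13}(t)n_{21}(s)$ gives $f_j(t+1)=f_{j-1}(t)$. Therefore $\mathcal I=\int_\R f_0(t)\,\dd t$. By the same relation, replacing $z_0$ by $n_{21}(\sigma)z_0$ multiplies $f_0(t)$ by $e(-Nt\sigma)$. Differentiating $j$ times in $\sigma$ gives $f_0(t)\ll p^C(p^\eps/(N|t|))^j$. We may thus assume $N|t|\le p^\eps$.

Now $n_{13}(t)a_N=a_Nn_{13}(Nt)$, so a term contributing to $f_0(t)$ has $|\gamma_{33}|\ll p^\eps\rho<u$. Group these terms according to $(\gamma_{31},\gamma_{33},\gamma_{22})$. Each group is periodic in $s$ and $r$. For real $\sigma$ we have
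\[
\gamma\,n_{21}(\sigma\gamma_{31})n_{23}(\sigma\gamma_{33})=n_{13}(\sigma\gamma_{12})n_{23}(\sigma\gamma_{22})\,\gamma .
\]
Translating $(s,r)$ by $\sigma(\gamma_{31},\gamma_{33})$ therefore multiplies the integrand of a group by $e(\sigma(u\gamma_{22}-\gamma_{33}))$. So the group contributes only if $u\mid\gamma_{33}$, which forces $\gamma_{33}=0$. This is impossible in $\Gamma_0(p)$.
\end{proof}

\subsection{Balanced lengths}

\begin{lemma}\label{lem:balanced}
There is a function $\mathcal O$, depending on $a,b,h$ but not on $p$, such that
\[
I_p(M,N)-\mathcal D(M,N)-\mathcal O(M/p,N/p)
\]
is negligible whenever $bM/(aN)\in[p^{-\delta},p^\delta]$.
\end{lemma}

\begin{proof}
Let $T_n$ be $n^{-1}$ times the Hecke correspondence of integral matrices of determinant $n$. Its eigenvalue is $A(n,1)$. So $\overline{A(a,b)}$ is the eigenvalue of $\sum_{d\mid(a,b)}\mu(d)T_{b/d}T_{a/d}^*$. This operator is given by a function $t(\gamma)$ on rational matrices with
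\[
\det\gamma=b/a,\qquad a\gamma\in\mathrm{Mat}_3(\Z),\qquad b\gamma^{-1}\in\mathrm{Mat}_3(\Z).
\]
We have $t=\prod_qt_q$, where $t_q$ is bi-invariant under $\GL_3(\Z_q)$ and is the indicator of that group for $q\nmid ab$. Unfolding gives
\[
I_p(M,N)=\sum_{\substack{\gamma\bmod U(\Z)\\p\mid a\gamma_{31},\ p\mid a\gamma_{32}}}t(\gamma)\int_{U(\Z)\backslash\HH}\varphi_M(\gamma z)\overline{\varphi'_N(z)}\,\dd z .
\]

\emph{Support.} The region $|Mx_2(\gamma z)|+|Nx_2(z)|>p^\eps$ contributes negligibly, even in absolute value. Outside it, a non-zero integrand forces
\[
\gamma=(bM/(aN))^{1/3}\,\bn\,a_Mz_1a_N^{-1}\,\bn',\qquad\bn,\bn'\in U(\R),\quad z_1^{\pm1}\ll p^\eps .
\]
Multiplication by $U(\R)$, $a_M$ and $a_N$ does not affect the $(3,2)$ entry. Hence $\gamma_{32}$ and $(\gamma^{-1})_{32}$ are $O(p^{\delta/3+\eps})$. They lie in $(p/a)\Z$ and $(p/b)\Z$, so both vanish. It follows that $\gamma_{12}\gamma_{31}=0$. The terms with $\gamma_{31}=\gamma_{32}=0$ give $\mathcal D(M,N)$ by Remark~\ref{rem:diagonal}.

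The remaining terms have $\gamma_{12}=\gamma_{32}=0\ne\gamma_{31}$. Each is uniquely of the form $\bn\,\varpi(c,d)\,\bn'$ with $\bn,\bn'\in U(\Q)$ and
\[
\varpi(c,d)=\begin{pmatrix}&&-b/(acd)\\&d\\c\end{pmatrix},\qquad c=\gamma_{31},\quad d=\gamma_{22}.
\]
Their total is $\sum_{c,d}\mathcal K(pc,d)\mathcal J(pc,d;M,N)$, where $c,d$ run over $a^{-1}\Z\setminus\{0\}$ and
\begin{gather*}
\mathcal K(c,d)=\sum_{\bn,\bn'\in U(\Q)/U(\Z)}t(\bn\varpi(c,d)\bn')e(\bn_{23}+\bn'_{23}),\\
\mathcal J(c,d;M,N)=\int_\HH\varphi_M(\varpi(c,d)z)\overline{\varphi_N'(z)}\,\dd z .
\end{gather*}

\emph{Scaling.} Put $D=\diag(p,1,1)$. Then $D\varpi(pc,d)D^{-1}=\varpi(c,d)$ and $\varphi_M(z)=p^{-1/2}\varphi_{M/p}(Dz)$. Hence
\[
\mathcal J(pc,d;M,N)=p^{-1}\mathcal J(c,d;M/p,N/p).
\]
The sum $\mathcal K$ is a product of local sums. For $q\ne p$, conjugation by $D\in\GL_3(\Z_q)$ shows that the local sum is unchanged when $c$ is replaced by $pc$.

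At $p$, the matrix $\bn\varpi(c,d)\bn'$ lies in $\GL_3(\Z_p)$ exactly when the following hold: $d$ is a unit, $x=c\bn'_{13}$ is a unit modulo $c$, $y=c\bn_{23}$ is integral, $\bn'_{23}\equiv-xy/(cd)\pmod{\Z_p}$, and $\bn_{13}$ lies in one class determined by $x$. The phase is $y(1-x/d)/c$. Summing over $y$ and then $x$ modulo $c$ gives $|c|_p^{-1}$. Thus $\mathcal K(pc,d)=p\,\mathcal K(c,d)$, and the lemma holds with $\mathcal O(M,N)=\sum_{c,d}\mathcal K(c,d)\mathcal J(c,d;M,N)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:twisted}}
Choose a prime $p'\in[p^{10},2p^{10}]$ and keep $a,b$ unchanged. For $q\in\{p,p'\}$, let $\mathcal R_q$ be the region
\[
p^{-\delta}\le bM/(aN)\le p^\delta,\qquad p^{-20}\le N/q\le p .
\]
Insert \eqref{eq:pieces} into $\mathcal N(q)$ and truncate at $N\le qp$ and $M\le qp^2$. Adding the old spectrum costs $O(q^{-2+\eps}(ab)^{5/14})=O(p^{-1})$. Apply the two lemmas at level $q$, with $\delta/11$ in Lemma~\ref{lem:unbalanced} when $q=p'$. We obtain
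\[
\mathcal N(q)=\iint_{\mathcal R_q}\big(\mathcal D(M,N)+\mathcal O(M/q,N/q)\big)\,\dd^\times M\,\dd^\times N+O(p^{-1}).
\]
The integral of $\mathcal O$ is the same for both values of $q$. The term $\mathcal D$ vanishes unless $bM\asymp aN$ and $N\ge1/2$. Also $\int w_\mu\,\dd^\times x=\varkappa$, and Poisson summation gives $\sum_rr^{-1}w_\mu(rb/N)=\varkappa$ up to a negligible error for $N\ge p^2$. Therefore
\begin{equation}\label{eq:compare}
\mathcal N(p')-\mathcal N(p)=\int_{p^2}^{pp'}\!\!\int_0^\infty\mathcal D\,\dd^\times M\,\dd^\times N+O(p^{-1})
=\frac{\cH_{h\varkappa^2}}{\sqrt{ab}}\log\frac{p'}p+O(p^{-1}).
\end{equation}

At level $p'$ we follow \cite[\S\,4.2]{WW}. The approximate functional equation \cite[Proposition~2.6]{WW} holds on the whole new spectrum, since $P_J$ cancels the poles. Its terms with an index divisible by $p'$ are $O(p'^{-1/2}\|\mu\|_*^C)$. Up to this error,
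\[
|L(\tfrac12)|^2=2\sum_{p'\nmid rmn}\frac{A(m,n)}{r\sqrt{mn}}\,\mathcal U_\mu\Big(\frac{r^2mn}{p'}\Big),
\]
where
\[
\mathcal U_\mu(y)=\frac1{2\pi i}\int_{(1)}e^{u^2}\frac{P_J(u,\mu)}\varkappa\prod_\pm\frac{\gamma_{\pm\mu}(\frac12+u)}{\gamma_{\pm\mu}(\frac12)}\,y^{-u}\frac{\dd u}u .
\]
Truncate at $r^2mn\le p'^{1+\eps}$. Then $A(b,a)A(m,n)$ expands into terms $A(u,v)$ with $u^2v\le p'^{5/2}$, and Lemma~\ref{lem:orth} applies with the test function $h\varkappa^2\mathcal U_\mu$. The old spectrum contributes $O(p'^{-1})$ by \eqref{eq:RS}. Only $(m,n)=(a,b)$ remains, and the sum over $r$ gives $(1-p'^{-1-2u})\zeta(1+2u)$. Shifting to $\Re u=-1/4$ past the double pole, we get
\[
\mathcal N(p')=\frac1{\sqrt{ab}}\Big(\cH_{h\varkappa^2}\log\frac{p'}{ab}+c_h\Big)+O(p^{-1}).
\]
Together with \eqref{eq:compare}, this proves the theorem.\qed

\section{Mollified harmonic moments}\label{sec:mollified}

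In this section $h\in\mathscr H$ and $\delta=1-\eta$. We use the following consequence of Lemma~\ref{lem:orth}. Consider a sum $\sum c(u,v)A(u,v)$ over $u^2v\le p^{3-\delta/2}$ with $c(u,v)\ll p^\eps(u^2v)^{-1/2}$. Its average $\En$ against admissible test functions equals its diagonal term up to $O(p^{-1/2})$, because this bounds the old spectrum by \eqref{eq:RS}. We call such a sum \emph{short}. In particular $\En[h\xi]\to\langle\xi\rangle\cH_h$.

\subsection{The first moment}
By \eqref{eq:pieces}, we may replace $\varkappa L(1/2)$ by the integral of $\cA(N)$ over $N\le p^{3/2}$. Its product with $\xi M_\pi$ is short. The product $\lambda(n)\lambda(\ell)$ contains $A(1,1)$ only for $n=\ell=1$. At the primes dividing $Q$, the mollifier cancels the Euler factors. Hence $\En[h\varkappa\xi Z]\to\langle\xi\rangle\cH_{h\varkappa}$.

\subsection{The second moment}
Write $\xi\prod_{q\mid Q}|L_q(1/2)|^{-2}=\sum_{u,v}c(u,v)\overline{A(u,v)}$, a finite sum. Since
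\[
|L_q(\tfrac12)|^2=(1-q^{-1})^{-1}\sum_{u,v\mid q^\infty}\frac{A(u,v)}{\sqrt{uv}},
\]
orthogonality of characters on $\mathrm{SU}(3)$ gives $\sum c(u,v)/\sqrt{uv}=\langle\xi\rangle\varphi(Q)/Q$. By the Hecke relations,
\[
\xi|M_\pi|^2=\sum_{u,v}c(u,v)\sum_{d,\ell_1,\ell_2}\frac{x_{d\ell_1}x_{d\ell_2}}{d\sqrt{\ell_1\ell_2}}\overline{A(u\ell_1,v\ell_2)}.
\]
Theorem~\ref{thm:twisted} applies to each term and gives
\[
\En[h\varkappa^2\xi|Z|^2]=\langle\xi\rangle\cH_{h\varkappa^2}\frac{\varphi(Q)}Q(Q_0\log p+Q_1)+O(|Q_0|+L/p),
\]
where
\[
Q_0=\sum_{d,\ell_1,\ell_2}\frac{x_{d\ell_1}x_{d\ell_2}}{d\ell_1\ell_2},\qquad
Q_1=-\sum_{d,\ell_1,\ell_2}\frac{x_{d\ell_1}x_{d\ell_2}\log(\ell_1\ell_2)}{d\ell_1\ell_2}.
\]
By \cite[Lemma~5.3]{WW}, both $Q_0\log L$ and $Q_1$ tend to $\zeta(2)\prod_{q\mid Q}(1+q^{-1})$ as $L\to\infty$. Thus
\[
\En[h\varkappa^2\xi|Z|^2]\to\langle\xi\rangle\cH_{h\varkappa^2}(1+\eta^{-1})\prod_{q\nmid Q}(1-q^{-2})^{-1}.
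\]

\subsection{The mixed moment}
Apply Proposition~\ref{prop:afe} with $K=p^{1-\delta}$. We have
\begin{equation}\label{eq:Msquare}
\xi M_\pi^2=\sum_{\substack{r^2v\ll L^2\\p\nmid rv}}\frac{\alpha_r(v)}rA(r,v),\qquad\alpha_r(v)\ll p^\eps v^{-1/2}.
\end{equation}

\subsubsection{The first sum}
The zeros of $P_J$ cancel the gamma poles. Hence $h\mathcal V_\mu(y)\in\widetilde{\cH}(a_0)$, with seminorms $O(y^{-c})$ for each $c>0$. On $\Re\mu=0$ we have $\mathcal V_\mu(y)=\varkappa^2\omega^2+O(y^{1/8}\|\mu\|_*^C)$. We may truncate the first sum in \eqref{eq:afe} at $mn\le p^{1+\delta+\eps}$. Its product with \eqref{eq:Msquare} is then short, because $L^2=p^{2-2\delta}$.

Let $b_{m,n}$ be the coefficient of $A(1,1)$ in $\xi M_\pi^2\lambda(m)\lambda(n)$. The local computation in \cite[\S\,5.3.2]{WW}, which requires only $L<p$, gives
\[
\sum_{m,n}|b_{m,n}|(mn)^{-3/8}\ll1,\qquad\sum_{m,n}\frac{b_{m,n}}{\sqrt{mn}}\to\langle\xi\rangle c_Q .
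\]
The only change is that the primes dividing $Q$ contribute $\langle\xi\rangle$ in place of $1$. So the first sum contributes $\langle\xi\rangle c_Q\cH_{h\varkappa^2\omega^2}+o(1)$.

\subsubsection{Removal of the major arcs}
In the dual sum we may assume $1/2\le M\le N$ and $MN\le K$. Put
\[
\cA^\sharp(N)=\lambda(p)\cA(N)-p^{-1/2}\cA(pN)=\sum_n\lambda(n)\frac{p\mathbf 1_{p\mid n}-1}{\sqrt{pn}}\,w_\mu\Big(\frac n{pN}\Big).
\]
By \eqref{eq:fe} and \eqref{eq:pieces},
\[
\overline{\epsilon_\pi}^{\,2}\cA(M)\cA(N)=\cA(M)\cA^\sharp(N)+O\big(p^{-\delta/2+\eps}\|\mu\|_*^C\big).
\]
Since $L^3\le p^{3-3\delta}$, Lemma~\ref{lem:orth} and positivity give $\En[|h|\,\|\mu\|_*^C|M_\pi|^2]\ll\log p$. The error term therefore contributes $o(1)$.

By \eqref{eq:pieri}, $\cA(M)\cA^\sharp(N)=\sum_{s\le2M}s^{-1}\sum_v\beta_s(v)A(s,v)$. After absorbing the polynomials in $\mu$ into $h$, we may take
\[
\beta_s(v)=\sum_{mn=v}\frac{w_1(m/M_1)}{\sqrt m}\cdot\frac{p\mathbf 1_{p\mid n}-1}{\sqrt{pn}}\,w_2\Big(\frac n{pN_1}\Big),\qquad M_1=\frac Ms,\quad N_1=\frac Ns .
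\]
This sequence is supported on $[V,4V]$, where $V=pM_1N_1$ and $s^2V\le p^{2-\delta}$.

\begin{lemma}\label{lem:major}
The sequence $\beta_s$ satisfies \eqref{eq:major}.
\end{lemma}

\begin{proof}
Write $S(x)=\sum\beta_s(v)e(vx)=S_1(px)-S_2(x)$, according to the two terms of $p\mathbf 1_{p\mid n}-1$. Parseval's identity gives $\int_0^1|S_1|^2\ll p^\eps$ and $\int_0^1|S_2|^2\ll p^{-1+\eps}$. We may thus assume $E\le V^{1/2}<p$. A point of $\mathfrak M(E)$ is $x=q'/q+\vartheta$ with $(q,q')=1$, $q\le E$ and $|\vartheta|\le E/(qV)$. Note that $p\nmid q$.

Suppose that $E\le N_1p^{-\eps}$. Write $p\mathbf 1_{p\mid n}-1=\sum_{j=1}^{p-1}e(jn/p)$. For $m\le2M_1$, the distance from $mx+j/p$ to $\Z$ is at least
\[
\frac1{pq}-\frac{2E}{pqN_1}\ge\frac1{2pE}.
\]
The smooth sum over $n$ has length $pN_1$, so it is negligible.

Suppose that $E>N_1p^{-\eps}$. Since $M_1\le N_1$, we have $p^{-1}\le p^{2\eps}E^2/V$, and $S_2$ is acceptable. For $q\asymp q_1\le E$, the intervals of radius $pE/(qV)$ about the reduced fractions $pq'/q$ cover each point of $\R/\Z$ at most $O(1+pEq_1/V)$ times. So these $q$ contribute $O(p^\eps(p^{-1}+E^2/V))$ to the integral of $|S_1(px)|^2$.
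\end{proof}

\subsubsection{The dual sum}
Fix $r,s$ and split $\alpha_r$ dyadically. Adding the old spectrum costs $O(p^{-\delta+\eps})$, by Cauchy--Schwarz and \eqref{eq:RS}. Proposition~\ref{prop:bilinear} applies with $X=p^{2-\delta}$, and its error is $O(p^{-\delta/2+\eps})$. On the support of $\alpha_r$ we have $p\nmid v$, so $\beta_s(v)\ll p^\eps(pv)^{-1/2}$. The diagonal is therefore $O(p^{-1/2+\eps})$. The sums over $r,s$ and the integrals over $M,N$ cost $p^\eps$. We conclude that
\[
\En[h\varkappa^2\omega^2\xi Z^2]\to\langle\xi\rangle c_Q\cH_{h\varkappa^2\omega^2}.
\]

\subsection{Proof of Theorem~\ref{thm:moments}}
The function $\xi$ is bounded, and the second moment with $\xi=1$ supplies the bounds required in Remark~\ref{rem:density}. Hence all four limits hold with $\En$ in place of $\Ec$.

On the support of $g$, the Eisenstein series induced from a newform $\phi$ has spectral density $O(p^{-2+\eps})$, by the lower bounds at $\Re s=1$ in \cite{HL,HR}. We have $|M_\pi|^2\ll Lp^\eps$ by \eqref{eq:RS}. The large sieve \cite[Theorem~2]{DI} gives $\sum_\phi|L(1/2+it,\phi)|^2\ll p^{1+\eps}$ for bounded $t$ and bounded spectral parameters. So the Eisenstein series contribute $O(p^{\eta-1+\eps})$ to $\En[g(1+|Z|^2)]$ and can be removed.\qed

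\section{Removal of the harmonic weight}\label{sec:removal}

Fix a non-negative $V\in C_c^\infty(1,2)$ with $\int V(x)\,\dd x=1$. For $\pi\in\mathcal B(p)$ put
\[
b(r)=\sum_{m^2n=r}|A(m,n)|^2,\qquad\sigma(N)=\frac1N\sum_rb(r)V(r/N).
\]
By \cite[\S\,3.3.1]{WW},
\begin{equation}\label{eq:residue}
\sum_r\frac{b(r)}{r^s}=\frac{L(s,\pi\times\widetilde\pi)}{\zeta(3s)}\frac{1-p^{-s}}{1-p^{-3s}},\quad\text{with residue}\quad
\mathcal L=\frac{p^2L(1,\pi,\Ad)}{P\zeta(3)}\quad\text{at }s=1 .
\end{equation}

\subsection{The variance below $p^{3/2}$}

\begin{lemma}\label{lem:double}
Let $h\in\mathscr H$ and $V_1,V_2\in C_c^\infty(0,\infty)$. Let $s_i,t_i\le S\le p^{1/2}$, $M,N\ge1$, $R=MN\le p^3$ and $1\le G\le p$. Then
\begin{multline*}
\frac1R\sum_{m,n}V_1\Big(\frac mM\Big)V_2\Big(\frac nN\Big)
\Big(\Ec\big[h\overline{A(s_1,t_1mn)}A(s_2,t_2mn)\big]-\delta_{s_1=s_2}\delta_{t_1=t_2}\cH_h\Big)\\
\ll S^Cp^\eps\Big(\frac R{p^2G}+\frac{G^2}{p\min(M,N)}+\frac1p\Big).
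\end{multline*}
\end{lemma}

\begin{proof}
In this proof $\lesssim$ suppresses factors $S^Cp^\eps$. By \eqref{eq:mass} and \eqref{eq:RS}, completing the spectrum costs $\lesssim1/p$. In $S_4$ and $S_5$ the arguments are at most $S^4/(pk)^3$, where $k\ge1$ parametrizes the moduli. These terms are negligible.

In \eqref{eq:S6} put $T_i=R/(fe_i)$, $T=1+T_1+T_2$ and $e_0=(e_1,e_2)$. Up to powers of $S$, we have $|y_1|\asymp T_1^2/T_2$ and $|y_2|\asymp T_2^2/T_1$. By \eqref{eq:small} we may assume $T_1,T_2\gtrsim1$. Then \eqref{eq:decay} gives
\begin{equation}\label{eq:Phisize}
\Phi_6\lesssim\min(1,T_1T_2T^{-3/2}).
\end{equation}
If some $\alpha$ exists, there are at most $(s_2e_1,f)=(s_1e_2,f)\lesssim(e_0,f)$ of them, and
\begin{equation}\label{eq:fsum}
\sum_{p\mid f\lesssim R}\frac{(e_0,f)}f\lesssim\frac{(e_0,p)}p .
\end{equation}
For fixed $f,e_1,e_2,\alpha$ and signs we must estimate
\[
\Sigma=\frac1R\sum_{m,n}K(mn)W\Big(\frac mM,\frac nN\Big),\qquad K(r)=S(\pm t_2r,c_1;e_1)S(t_1r,c_2;e_2).
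\]
Here $W(x,y)$ is $V_1(x)V_2(y)$ times the kernel, which depends only on $xy$.

\emph{The terms $e_0\ge G$.} Weil's bound gives $\Sigma\lesssim(e_1e_2)^{1/2}$. As $e_i\lesssim R/p$, these terms contribute
\[
\lesssim\sum_{e_0\ge G}\frac{(e_0,p)}p\cdot\frac R{pe_0^2}\lesssim\frac R{p^2G}.
\]

\emph{The terms $e_0<G$.} Let $q=[e_1,e_2]$. At each prime, assign the higher of the two prime power moduli to $q$ and the lower to $e_0$. Twisted multiplicativity gives
\[
K(r)=S(tr,c;q)\,S(t'r,c';e_0),\qquad(t,q),\ (t',e_0)\lesssim1 .
\]
Since $(c_i,e_i)\mid s_ie_0$, we also have $(c,q)\lesssim e_0$. Opening the Kloosterman sum gives
\begin{equation}\label{eq:finiteFT}
\frac1{q^2}\Big|\sum_{m,n\bmod q}S(tmn,c;q)e\Big(-\frac{jm+kn}q\Big)\Big|\le\frac{(t,q)}q\,(jk-tc,q).
\end{equation}
Indeed, the sum vanishes unless $t_0=(t,q)$ divides $j$ and $k$. In that case it is $qt_0$ times the Ramanujan sum modulo $q$ at $c-t^*jk/t_0$, where $tt^*\equiv t_0\pmod q$.

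By the same formula, the Fourier coefficients of $(m,n)\mapsto S(t'mn,c';e_0)$ have $\ell^1$-norm $\lesssim e_0$. Convolution with them shifts $j,k$ by multiples of $q/e_0$. So the Fourier coefficients of $K(mn)$ modulo $q$ satisfy
\[
\widehat K(j,k)\lesssim\frac{e_0^2}q\,\big(jk-tc,\,q/e_0\big).
\]
Poisson summation gives $\Sigma=\sum_{j,k\in\Z}\widehat K(j,k)\widehat W(-jM/q,-kN/q)$. Put $X=1+|j|M/q+|k|N/q$. By \eqref{eq:deriv} we may assume $X\lesssim T$.

In $\widehat W$ we integrate first along the hyperbolas on which $xy$ is constant. The second derivative test gives $\widehat W\ll X^{-1/2}\sup|\Phi_6|$. If $jk=0$, integration by parts gives $\widehat W\ll X^{-2}\sup|\Phi_6|$. By \eqref{eq:Phisize}, the terms with $jk\ne0$ in a dyadic range of $X$ contribute
\[
\lesssim\frac{\sup|\Phi_6|}{X^{1/2}}\cdot\frac{e_0^2}q\Big(\frac{q^2X^2}R+\frac q{e_0}\Big)
\lesssim e_0\Big(\frac{e_1e_2T_1T_2}R+1\Big)\le e_0\Big(\frac R{p^2}+1\Big).
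\]
The terms with $jk=0$ contribute $\lesssim e_0+e_0^3/\min(M,N)$. Finally we use \eqref{eq:fsum}, with $e_0<p$, and $\sum_{(e_1,e_2)=e_0}(e_1e_2)^{-1}\lesssim e_0^{-2}$. The total is
\[
\lesssim\frac R{p^3}+\frac1p+\frac{G^2}{p\min(M,N)} .\qedhere
\]
\end{proof}

Let $Q$ now be the product of the primes up to a fixed $q_0$, and put
\[
\sigma_Q(N)=\frac1N\sum_{(n,Q)=1}|\lambda(n)|^2V(n/N).
\]

\begin{proposition}\label{prop:variance}
Uniformly for $p\le N\le p^{3/2-\delta}$,
\[
\Ec\big[g\,|\sigma_Q(N)-\varphi(Q)/Q|^2\big]\ll_gq_0^{-1}+o(1).
\]
\end{proposition}

\begin{proof}
Majorize $g$ by some $h\in\mathscr H$. Lemma~\ref{lem:double}, with one length equal to $1$ and $G=1$, gives $\Ec[h\sigma_Q(N)]\to\cH_h\varphi(Q)/Q$.

In $\sigma_Q(N)^2$ expand $\lambda(m)\lambda(n)$ by \eqref{eq:pieri}. We have $|A(s,k)|\le\sum_{d\mid(s,k)}|A(s/d,1)\lambda(k/d)|$, also when $p\mid sk$. Hence \eqref{eq:RS} gives
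\[
\sum_{s>S}\ \sum_{k\le4N^2/s^2}|A(s,k)|^2\ll p^\eps\|\mu\|_*^CN^2\sum_{s>S}s^{5/7-2}.
\]
By Cauchy--Schwarz we may therefore restrict \eqref{eq:pieri} to $s\le S=p^c$, with error $o(1)$, for any fixed $c>0$.

Open the square, with variables $s_1,s_2\le S$. Extract $[s_1,s_2]$ from $m$ and $n$, and remove the condition $(mn,Q)=1$ by M\"obius inversion. This leaves $O(S^2)$ sums of the shape in Lemma~\ref{lem:double}, with parameters $O(S^4)$. Take $G=N^2p^{-2+\delta}$, and take $c$ small in terms of $\delta$. The errors are then $o(1)$. The diagonal is
\[
\cH_h\sum_{\substack{s\le S\\(s,Q)=1}}\Big(\frac1N\sum_{(n,Q)=1}V(sn/N)\Big)^2\to\cH_h\frac{\varphi(Q)^2}{Q^2}\sum_{(s,Q)=1}s^{-2}.
\]
The last sum is $1+O(1/q_0)$, and $\Ec[h]\to\cH_h$.
\end{proof}

\subsection{Matrices with many fixed lines}
Put $L_0=p^{1/2-\delta}$ and $z_y=\diag(y^{1/2},y^{1/2},1)$. For a matrix $\theta$ invertible modulo $p$, let $\fix(\theta)$ be the number of lines in $\mathbb F_p^3$ that it fixes.

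\begin{lemma}\label{lem:count}
Let $\ell,\ell'\in[L_0,2L_0]$ be primes, $n\mid\ell\ell'$ and $1\le y\le L_0$. Consider the matrices $\theta\in\SL_3(\Q)$ with $\theta\ne1$, $n\theta^{\pm1}$ integral and $z_y^{-1}\theta z_y\ll1$. Then
\[
\sum_{\fix(\theta)>3}\fix(\theta)\ll p^{2-\delta}n^2/y .
\]
\end{lemma}

\begin{proof}
Put $\mathsf A=n\theta$ and $\mathsf A'=n\theta^{-1}$. Their entries are $O(ny^{1/2})$ in positions $(1,3),(2,3)$, are $O(ny^{-1/2})$ in positions $(3,1),(3,2)$, and are $O(n)$ elsewhere. Note that $n=o(p)$. A rational eigenvalue $\nu$ of $\theta$ has $n\nu^{\pm1}\in\Z$, so it takes $O(1)$ values.

If $\theta$ is scalar modulo $p$, it differs from $1$ only in positions $(1,3),(2,3)$. There are $O(n^2y/p^2)$ such matrices, which is acceptable. All others have $\fix(\theta)\le p+2$. It suffices to show that their number is
\begin{equation}\label{eq:goal}
\ll p^\eps\big(n^2y+n^5/(yp^2)\big).
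\end{equation}

\emph{Quadratic minimal polynomial.} In this case $\mathsf A-n\nu=(a_ib_j)$ has rank one for a rational eigenvalue $\nu$, which determines its trace. Suppose that $k$ of its diagonal entries vanish. If $k\le2$, there are $O(n^{2-k})$ choices of the diagonal. After this there are $O(p^\eps)$ factorizations and $k$ free parameters of size $O(ny^{1/2})$. If $k=3$, the matrix has at most two non-zero entries. The total is $O(p^\eps n^2y)$.

\emph{Cubic minimal polynomial.} Since $\fix(\theta)>3$, there is $\nu\in\mathbb F_p$ such that $\theta-\nu$ has rank one modulo $p$. Then $(\theta-\nu)(\theta-\nu^{-2})\equiv0$, and so
\begin{equation}\label{eq:cong}
\operatorname{tr}\theta\equiv2\nu+\nu^{-2},\qquad\operatorname{tr}\theta^{-1}\equiv2\nu^{-1}+\nu^2,\qquad
\mathsf A'_{ij}\equiv-\nu\mathsf A_{ij}\quad(i\ne j).
\end{equation}
The traces of $\mathsf A,\mathsf A'$ are $O(n)$. Hence $\nu$ determines the characteristic polynomial, and $\nu$ takes $O(n)$ values. If the polynomial is reducible over $\Q$, its rational root is congruent to $\nu$ or $\nu^{-2}$, so $\nu$ takes only $O(1)$ values.

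Fix $\nu$, and suppose that the $i$-th basis row is a cyclic vector for $\theta$. Let $\mathsf C$ be the $2\times2$ matrix whose rows $\mathbf c,\mathbf c'$ consist of the off-diagonal entries in row $i$ of $\mathsf A,\mathsf A'$. Then $\det\mathsf C\ne0$. Suppose that its columns are $O(Y_1)$ and $O(Y_2)$, with $Y_1\le\min(n,Y_2)$. We claim that the number of $\theta$ is
\begin{equation}\label{eq:cyclic}
\ll p^\eps\,Y_2\min(1,Y_2/p)\,\frac{n(n+Y_2)}p .
\end{equation}

Write $\mathsf C=m\mathsf C_0$ with $\mathsf C_0$ primitive, so that $m<p$. By \eqref{eq:cong}, the columns of $\mathsf C_0$ lie in a fixed lattice of index $p$. This lattice has two independent vectors of length $O(Y_2)$, so its minimum is $\gg\max(1,p/Y_2)$. In a reduced basis, the equation $\det\mathsf C_0=pj$ reads $u_1v_2-u_2v_1=\pm j$. If all four variables are non-zero, the divisor bound gives $O(p^\eps Y_1Y_2/(m^2p))$ solutions. Otherwise one product equals $\pm j$ and one variable is free. In both cases there are $O(p^\eps m^{-1}Y_2\min(1,Y_2/p))$ solutions.

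By cyclicity, $\theta$ is determined by $\nu$, $\mathsf C$ and the column $\mathbf d=(\mathsf A_{ii},\mathsf A'_{ii})^{\mathsf t}$. By Cayley--Hamilton, each product of two of $\mathsf A,\mathsf A'$ is a fixed linear combination of $1,\mathsf A,\mathsf A'$. Let $\mathsf M,\mathsf M'$ be the blocks of $\mathsf A,\mathsf A'$ complementary to position $(i,i)$. Reading off row $i$ of these products shows that $\mathsf C\mathsf M+\mathbf d\mathbf c$ and $\mathsf C\mathsf M'+\mathbf d\mathbf c'$ are determined by $\mathsf C$. Hence $\mathbf d$ lies in one coset of $\mathsf C_0\Z^2$. This leaves $O(n(n+Y_2)/|pj|)$ values of $\mathbf d$. Summing over $j$ and $m$ proves \eqref{eq:cyclic}.

If the characteristic polynomial is irreducible, we take $i=3$ and $Y_1=Y_2=ny^{-1/2}$. Summing \eqref{eq:cyclic} over $\nu$ gives $O(p^\eps n^5/(yp^2))$.

If it is reducible, the non-cyclic vectors are the zeros of a non-zero cubic form. So some row $(1,k_1,k_2)$ with $0\le k_1,k_2\le3$ is cyclic. Conjugation by a bounded element of $\Gamma_\infty$ preserves our hypotheses, so we may take $i=1$, $Y_1=n$ and $Y_2=ny^{1/2}$. Then \eqref{eq:cyclic} is $O(p^\eps n^2y)$. This proves \eqref{eq:goal}.
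\end{proof}

\subsection{Quantum ergodicity above $p^{3/2}$}
Let $\phi_\pi$ be the $L^2$-normalized newform in $\pi$. Put $N_0=p^{3/2+2\delta}$ and
\[
E(z)=c_0\frac P{N_0}\sum_\bv V(|\bv z|^3/N_0),
\]
where $\bv$ runs over primitive rows congruent to $(0,0,*)$ modulo $p$. The absolute constant $c_0$ is chosen so that $E$ has mean one on $\Gamma\backslash\HH$.

\begin{proposition}\label{prop:QE}
For each small fixed $\delta>0$,
\[
\sum_{\pi\in\mathcal B(p)}g(\mu_\pi)\Big(1-\int E|\phi_\pi|^2\,\dd z\Big)_+=o(p^2).
\]
\end{proposition}

\begin{proof}
Sums over $\pi$ are restricted to $\mu_\pi\in\operatorname{supp}g$. Fix a symmetric bi-invariant $k_0\ge0$ in $C_c^\infty$, of integral one and with support so small that $|\widehat k_0|\ge1/2$ on $\operatorname{supp}g$. Let $\mathsf K$ be convolution by $k_0$, and put $k=k_0*k_0$.

\emph{The observable.} We change variables by $z\mapsto\diag(p,p,1)z$. This turns $\Gamma$ into the group $\Gamma'$ defined by $\gamma_{13}\equiv\gamma_{23}\equiv0\pmod p$. We regard $X=\Gamma'\backslash\HH$ as a cover of $X_1$ whose sheets are the lines in $\mathbb F_p^3$. Each $\bv$ becomes a primitive vector of length $\asymp Y^{-1/3}$, where
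\[
Y=p^2/N_0=p^{-\delta}L_0 .
\]
The shape of the quotient lattice by $\bv$ is unchanged.

Fix a large $H$. Let $E^*\le E$ be the sum over those $\bv$ for which this shape has height at most $H$ in the modular surface. Let $\chi$ be the indicator of the points of $X$ that lie above the part $y_1,y_2\le H$ of a Siegel set. Put $\psi=E^*-\chi$. Unfolding gives $\int_X\psi\ll P/H$. In bounds involving $1/H$ the constants are independent of $H$; all other constants may depend on it.

On the support of $E^*$, the vector $\pm\bv$ is unique. Hence
\begin{equation}\label{eq:psi}
|\psi|\ll\psi_1:=\mathbf 1_{\mathcal S_1}+Y\mathbf 1_{\mathcal S_Y},\qquad\|\psi\|_2^2\ll PY,
\end{equation}
where $\mathcal S_y\subset X_1$ is the image of a ball of bounded radius about $z_y$. Its volume is $O(1/y)$. We have
\begin{equation}\label{eq:split}
\Big(1-\int E|\phi_\pi|^2\Big)_+\le\int(1-\chi)|\phi_\pi|^2+\Big|\int\psi|\phi_\pi|^2\Big|.
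\end{equation}

\emph{The cusp.} Let $z$ lie in the Siegel set. If $\gamma\in\SL_3(\Z)$ and $z^{-1}\gamma z\ll1$, then $\gamma_{12}\ll y_2$, $\gamma_{23}\ll y_1$, $\gamma_{13}\ll y_1y_2$, and the other entries are bounded. Also $\fix(\gamma)\le p+2$ unless $p\mid\gamma_{13}$. By Bessel's inequality, the sum of $\sum_\pi|\phi_\pi|^2$ over the fibre above $z$ is
\[
\ll\sum_{\gamma\in\SL_3(\Z)}\fix(\gamma)k(z^{-1}\gamma z)\ll Py_1y_2+p(y_1y_2)^2 .
\]
We integrate this bound over $y_1,y_2\le p^2$.

If $y_1$ or $y_2$ exceeds $p^2$, we use cuspidality instead. Every $\SL_3(\Z)$-translate of $\phi_\pi$ is invariant under the principal congruence subgroup of level $p$. It has mean zero on the closed orbits of the corresponding unipotent radical, which are flat tori of diameter $O(1/p)$. By Poincar\'e's inequality, $\phi_\pi$ has mass $O(p^{-2}\|\nabla\phi_\pi\|^2)=O(p^{-2})$ in this region. Altogether,
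\begin{equation}\label{eq:tight}
\sum_\pi1\ll P,\qquad\sum_\pi\int(1-\chi)|\phi_\pi|^2\ll P/H+o(P).
\end{equation}

\emph{Amplification.} Let $\mathscr P$ be the set of primes in $[L_0,2L_0]$. We have $|\lambda(\ell)|^2=1+A(\ell,\ell)$ and $L_0^6=p^{3-6\delta}$. So Lemma~\ref{lem:orth} and positivity give $\Ec[\mathbf 1_{\operatorname{supp}g}\,|\sum_{\ell\in\mathscr P}A(\ell,\ell)|^2]\ll|\mathscr P|$. Since $L(1,\pi,\Ad)\ll p^\eps$ by \eqref{eq:RS}, all but $o(P)$ forms satisfy $\sum_{\ell\in\mathscr P}|\lambda(\ell)|^2\ge|\mathscr P|/2$. The exceptions may be discarded, as the left side of \eqref{eq:split} is at most one.

For the remaining forms, we compare the diagonal entries of $\sum_{\ell\in\mathscr P}T_\ell^*\mathsf K\psi\mathsf KT_\ell$ with its Hilbert--Schmidt norm. This gives
\begin{equation}\label{eq:HS}
|\mathscr P|^2\sum_\pi\Big|\int\psi|\phi_\pi|^2\Big|^2\ll\sum_{\ell,\ell'\in\mathscr P}\iint_{X^2}\psi(z)\psi(z')\Big(\frac1{\ell\ell'}\sum_\gamma k(z'^{-1}\gamma z)\Big)^2\dd z\,\dd z' .
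\end{equation}
The expression in parentheses is the kernel of $\mathsf K^2T_\ell T_{\ell'}^*$. Here $\gamma$ runs over the double coset of $\diag(\ell,1,1/\ell')$. If $\ell=\ell'$, it also runs $\ell^2+\ell+1$ times over $\Gamma'$. We open the square into a sum over $\gamma,\gamma'$.

\emph{The terms $\gamma=\gamma'$.} For $\ell\ne\ell'$ these give $(\ell\ell')^{-1}\langle\mathsf K'T_\ell T_{\ell'}^*\psi,\psi\rangle$, where $\mathsf K'$ is convolution by the pointwise square $k^2$. On functions of mean zero we have $\|T_\ell\|\ll\ell^{1/2}$, the extreme case being the degenerate Eisenstein series. So these terms are $O(P/H^2)+O(PY/L_0)$. For $\ell=\ell'$, Schur's test gives $O(PY)$. The total is $|\mathscr P|^2P\,(O(H^{-2})+o(1))$.

\emph{The terms $\gamma\ne\gamma'$.} We use \eqref{eq:psi} and sum over the fibres. With $\theta=\gamma^{-1}\gamma'$ and Hecke correspondences of level one, these terms are
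\begin{equation}\label{eq:loops}
\ll L_0^{-4}\iint_{X_1^2}\psi_1(z)\psi_1(z')\sum_{\gamma\ne\gamma'}\fix(\theta)\,k(z'^{-1}\gamma z)k(z'^{-1}\gamma'z)\,\dd z\,\dd z' .
\end{equation}
The level one kernel of $\mathsf K^2T_\ell T_{\ell'}^*$ is $\langle T_\ell T_{\ell'}^*k_{z'},k_z\rangle$, where $k_z$ is the periodization of $k_0(z^{-1}\,\cdot)$. On the support of $\psi_1$ we have $\|k_z\|^2\ll(y_1y_2)^2\ll Y$. Splitting off the constants, we find that the kernel is $O(L_0^2+L_0Y)=O(L_0^2)$. Since $\int_{X_1}\psi_1\ll1$, the terms with $\fix(\theta)\le3$ contribute $O(L_0^4)=o(P)$.

For the other terms let $z\in\mathcal S_y$ and $z'\in\mathcal S_{y'}$, where $y,y'\in\{1,Y\}$. By symmetry we may assume $y'\le y$. Bound $\psi_1(z')$ by $O(y)$ and unfold the integral over $z'$. This part of \eqref{eq:loops} is then
\[
\ll yL_0^{-4}\sum_{\substack{\theta\ne1,\ z_y^{-1}\theta z_y\ll1\\\fix(\theta)>3}}m(\theta)\fix(\theta),
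\]
where $m(\theta)$ is the multiplicity of $\theta$ in $(\ell\ell')^2T_\ell T_\ell^*T_{\ell'}T_{\ell'}^*$. The Hecke relations leave two cases:
\begin{enumerate}
\item $\theta$ has elementary divisors $(n,1,n^{-1})$ with $n\mid\ell\ell'$, and $m(\theta)\ll L_0^4/n^2$;
\item $\ell=\ell'$, one of $\theta^{\pm1}$ has elementary divisors $(\ell^2,\ell^{-1},\ell^{-1})$, and $m(\theta)\ll L_0$.
\end{enumerate}
Lemma~\ref{lem:count} gives $O(p^{2-\delta})$ for $\ell\ne\ell'$ and $O(L_0p^{2-\delta})$ for $\ell=\ell'$. The sum over $\ell,\ell'$ is $o(|\mathscr P|^2P)$.

Thus \eqref{eq:HS} gives $\sum_\pi|\int\psi|\phi_\pi|^2|^2\ll P(H^{-2}+o(1))$. By \eqref{eq:split}, \eqref{eq:tight} and Cauchy--Schwarz, the sum in the proposition is $O(P/H)+o(P)$. Now let $H\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:adjoint}}
Given $\eps>0$, we choose $q_0$ large, then $D$ large, and then $\delta$ small. Let $\mathscr D$ be the set of $d\le D$ with no prime factor above $q_0$, and put
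\[
\xi=\frac{\varphi(Q)}Q\sum_{d\in\mathscr D}\frac{b(d)}d .
\]
This is a non-negative Hecke polynomial. Since $\langle b(d)\rangle=\#\{m:m^2\mid d\}$, we have $\langle\xi\rangle\le\zeta(2)$. Write $\|X\|=\Ec[g|X|]$.

\subsubsection{Joining the two ranges}
We claim that, for each fixed $t>0$ and $N=tN_0$,
\begin{equation}\label{eq:claim}
\limsup_{p\to\infty}\|\sigma(N)-\xi\|\le\eps .
\end{equation}
The difference $\sigma(N)-\sum_{d\in\mathscr D}b(d)d^{-1}\sigma_Q(N/d)$ is a sum over pairs $(m,n)$ of two kinds. Either $m$ has a prime factor above $q_0$, or the $q_0$-smooth part of $m^2n$ exceeds $D$. By \eqref{eq:meansquare}, its norm is $O(1/q_0)+o(1)$ once $D$ is large.

Let $\ell$ run over the primes in $[p^{4\delta},p^{1/4}]$, and put $\Lambda=\sum_\ell1/\ell\sim\log(1/(16\delta))$. The Tur\'an--Kubilius inequality gives
\[
\sum_{n\le x}\Big|1-\Lambda^{-1}\sum_{\ell\mid n}1\Big|\ll x\Lambda^{-1/2}\qquad(x\ge p).
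\]
By \eqref{eq:meansquare} again,
\[
\Big\|\sigma_Q\Big(\frac Nd\Big)-\frac1\Lambda\sum_\ell\frac{|\lambda(\ell)|^2}\ell\sigma_Q\Big(\frac N{d\ell}\Big)\Big\|\ll\Lambda^{-1/2}+o(1).
\]
The terms with $\ell^2\mid n$ are absorbed in $o(1)$, by \eqref{eq:pieri} and \eqref{eq:meansquare}. As $b(d)$ is bounded in terms of $D$, this error is acceptable for small $\delta$.

We now have $p\le N/(d\ell)\le p^{3/2-\delta}$, so Proposition~\ref{prop:variance} applies. Lemma~\ref{lem:orth} gives $\|b(d)^2|\lambda(\ell)|^4\|\ll\tau(d)^C$. By Cauchy--Schwarz, replacing $\sigma_Q(N/(d\ell))$ by $\varphi(Q)/Q$ costs
\[
\ll q_0^{-1/2}\sum_{d\in\mathscr D}\frac{\tau(d)^C}d+o(1)\ll q_0^{-1/2}(\log q_0)^C+o(1).
\]
Finally, $\Lambda^{-1}\sum_\ell|\lambda(\ell)|^2/\ell-1$ has mean square $o(1)$ by Lemma~\ref{lem:orth}. This proves \eqref{eq:claim}.

\subsubsection{The upper bound for $\mathcal L$}
Rankin--Selberg unfolding gives
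\[
\mathcal L\int E|\phi_\pi|^2\,\dd z=\int_0^\infty\sigma(tN_0)\,\dd\nu_\mu(t).
\]
Here $\nu_\mu$ is the probability measure proportional to the image of $t|W_\mu(y)|^2\dd y/(y_1y_2)^3$ under $t=y_1^2y_2$. The constant is checked by letting $N_0\to\infty$ with $\pi$ fixed.

For $\mu\in\operatorname{supp}g$ we have $W_\mu(y)\ll(y_1y_2)^{3/5}(1+y_1+y_2)^{-A}$, because $|\Re\mu_j|\le5/14$. So the measures $\nu_\mu$ are dominated by one finite measure with finite first moment. Also $\|\sigma(tN_0)\|\ll1+t$, by \eqref{eq:meansquare} when $tN_0\le p^{1.9}$ and by \eqref{eq:RS} otherwise. Fatou's lemma and \eqref{eq:claim} give $\limsup\|\mathcal L\int E|\phi_\pi|^2-\xi\|\le\eps$.

The factor $\mathcal L$ cancels the harmonic weight. Proposition~\ref{prop:QE} therefore yields
\begin{equation}\label{eq:upper}
\limsup_{p\to\infty}\|(\mathcal L-\xi)_+\|\le\eps .
\end{equation}

\subsubsection{The mean of $\mathcal L$}
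The component $\pi_p$ is induced from an unramified character and an unramified twist of the Steinberg representation of $\GL_2$. Hence $\pi\times\widetilde\pi$ has conductor $p^4$. By \eqref{eq:residue} and the convexity bound \cite{Li}, $\sigma(p^{2.1})=\mathcal L+o(1)$ uniformly on the support of $g$.

For each fixed $m$, apply Lemma~\ref{lem:double} with $s_1=s_2=m$, $t_1=t_2=1$, $M=p^{2.1}/m^2$, $N=1$ and $G=p^{1/5}$. The terms $|A(m,n)|^2$ of $\sigma(p^{2.1})$ then contribute $m^{-2}\cH_h+o(1)$ for every $h\in\mathscr H$. By the argument of Remark~\ref{rem:density}, the same holds with $g$ in place of $h$. Summing over $m$ and using positivity, we get
\[
\liminf_{p\to\infty}\Ec[g\mathcal L]\ge\zeta(2)\cH_g\ge\lim_{p\to\infty}\Ec[g\xi].
\]
Together with \eqref{eq:upper}, this gives $\limsup\|\mathcal L-\xi\|\le2\eps$ and $\Ec[g\mathcal L]\to\zeta(2)\cH_g$. Multiplying by $\zeta(3)$ and using \eqref{eq:residue} proves the theorem.\qed

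\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\mathbf 1_0$ be the indicator of $L(1/2,\pi)=0$, and let $\xi$ be a non-negative Hecke polynomial. Choose $Q$ divisible by all primes occurring in $\xi$. The two-piece mollifier of \cite{MV,WW} amounts to the inequality
\[
\mathbf 1_0\le\Big(1-\frac23\Re Z\Big)^2=1-\frac43\Re Z+\frac29\big(|Z|^2+\Re Z^2\big).
\]
By Theorem~\ref{thm:moments},
\[
\limsup_{p\to\infty}\Ec[g\xi\mathbf 1_0]\le\langle\xi\rangle\cH_g\Big(-\frac13+\frac29\Big((1+\eta^{-1})\prod_{q\nmid Q}(1-q^{-2})^{-1}+1\Big)\Big).
\]
Let $\eta\to1$, and let $Q$ exhaust the primes. We obtain
\begin{equation}\label{eq:final}
\limsup_{p\to\infty}\Ec[g\xi\mathbf 1_0]\le\frac13\langle\xi\rangle\cH_g=\frac13\lim_{p\to\infty}\Ec[g\xi].
\end{equation}

The case $\xi=1$ is \eqref{eq:harmonic}. The test function $h$ of \cite{WW} is continuous and non-negative on $\mathfrak U$, and $\Ec[h]\to\cH_h$ by \cite[Lemma~6.2]{WW}. So \eqref{eq:harmonic} for $h$ follows by taking compactly supported minorants.

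Finally take $\xi$ from Theorem~\ref{thm:adjoint}. Then \eqref{eq:final} gives
\[
\limsup_{p\to\infty}\Ec[gL(1,\pi,\Ad)\mathbf 1_0]\le\frac13\lim_{p\to\infty}\Ec[gL(1,\pi,\Ad)]+2\eps .
\]
The two averages are the unweighted sums of $g(\mu_\pi)$ over the vanishing forms and over all forms, each multiplied by $c_{\rm cusp}p^{-2}$. The limit on the right is positive and $\eps$ is arbitrary. This proves \eqref{eq:natural}.\qed

\begin{thebibliography}{99}

\bibitem{BB} V. Blomer and J. Buttcane, \emph{Global decomposition of $\mathrm{GL}(3)$ Kloosterman sums and the spectral large sieve}, J. Reine Angew. Math. \textbf{757} (2019), 51--88.

\bibitem{BBM} V. Blomer, J. Buttcane and P. Maga, \emph{Applications of the Kuznetsov formula on $\mathrm{GL}(3)$ II: the level aspect}, Math. Ann. \textbf{369} (2017), 723--759.

\bibitem{BC} V. Blomer and F. Comtat, \emph{Moments of symmetric square $L$-functions on $\mathrm{GL}(3)$}, arXiv:2405.10827.

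\bibitem{BL} V. Blomer and W. H. Leung, \emph{A $\mathrm{GL}(3)$ converse theorem via a ``beyond endoscopy'' approach}, arXiv:2401.04037v2.

\bibitem{BLL} S. Brooks, E. Le Masson and E. Lindenstrauss, \emph{Quantum ergodicity and averaging operators on the sphere}, Int. Math. Res. Not. (2016).

\bibitem{BM} F. Brumley and J. Matz, \emph{Quantum ergodicity for compact quotients of $\mathrm{SL}_d(\mathbb R)/\mathrm{SO}(d)$ in the Benjamini--Schramm limit}, arXiv:2009.05979.

\bibitem{BZ} J. Buttcane and F. Zhou, \emph{Plancherel distribution of Satake parameters of Maass cusp forms on $\mathrm{GL}_3$}, arXiv:1611.01253.

\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. \textbf{70} (1982), 219--288.

\bibitem{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. \textbf{140} (1994), 161--181.

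\bibitem{HR} J. Hoffstein and D. Ramakrishnan, \emph{Siegel zeros and cusp forms}, Int. Math. Res. Not. (1995), 279--308.

\bibitem{HLX} B. Huang, S. Liu and Z. Xu, \emph{Mollification and non-vanishing of automorphic $L$-functions on $\mathrm{GL}(3)$}, Israel J. Math. \textbf{227} (2018).

\bibitem{IS} H. Iwaniec and P. Sarnak, \emph{Dirichlet $L$-functions at the central point}, in Number Theory in Progress, Vol.~2, de Gruyter, 1999.

\bibitem{JPSS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Automorphic forms on $\mathrm{GL}(3)$, I and II}, Ann. of Math. \textbf{109} (1979), 169--258.

\bibitem{KMN} R. Khan, D. Mili\'cevi\'c and H. T. Ngo, \emph{Nonvanishing of Dirichlet $L$-functions, II}, Math. Z. \textbf{300} (2022).

\bibitem{KN} E. M. K{\i}ral and M. Nakasuji, \emph{Parametrization of Kloosterman sets and $\mathrm{SL}_3$-Kloosterman sums}, arXiv:2001.01936.

\bibitem{KM} E. Kowalski and P. Michel, \emph{The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions}, Duke Math. J. \textbf{100} (1999), 503--542.

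\bibitem{LS} E. Le Masson and T. Sahlsten, \emph{Quantum ergodicity and Benjamini--Schramm convergence of hyperbolic surfaces}, Duke Math. J. \textbf{166} (2017).

\bibitem{Li} X. Li, \emph{Upper bounds on $L$-functions at the edge of the critical strip}, Int. Math. Res. Not. (2010), 727--755.

\bibitem{MV} P. Michel and J. VanderKam, \emph{Non-vanishing of high derivatives of Dirichlet $L$-functions at the central point}, J. Number Theory \textbf{81} (2000), 130--148.

\bibitem{Ts} M. Tsuzuki, \emph{Hecke--Maass cusp forms on $\mathrm{PGL}_n$ of large levels with non-vanishing $L$-values}, arXiv:2103.07835.

\bibitem{WW} H. Wang and S. Wang, \emph{Non-vanishing of central $\mathrm{GL}_3$ $L$-values in the level aspect}, arXiv:2611.17891.

\end{thebibliography}

\end{document}
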